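\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aN}{\mathcal{N}}
\newcommand{\aU}{\mathcal{U}}
\newcommand{\aB}{\mathcal{B}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\mL}{\mathtt{L}}
\newcommand{\mM}{\mathtt{M}}
\newcommand{\mR}{\mathtt{R}}
\newcommand{\lp}{\mathtt{p}}
\newcommand{\lneg}{\mathtt{n}}
\newcommand{\opn}{\mathtt{open}}
\newcommand{\cls}{\mathtt{close}}
\newcommand{\up}{\mathtt{up}}
\newcommand{\dn}{\mathtt{down}}
\newcommand{\tg}{\mathtt{tag}}
\newcommand{\ex}[2]{\langle #1 \mid #2 \rangle}

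\title{Too Much to Remember: Complementation and Separation Fail for
Unambiguous Register Automata over Ordered Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Register automata read words over an infinite data domain, keeping finitely
many data values that they have read or guessed. They are unambiguous if no
word has two accepting runs. Colcombet conjectured that unambiguous register
automata are closed under complement, and that they separate any two disjoint
languages of nondeterministic register automata. We show that both statements
are false when the data domain is linearly ordered. We construct an unambiguous
automaton whose complement is not recognized even by a nondeterministic
automaton with guessing. We also construct two disjoint languages that no
Boolean combination of boundedly ambiguous automata separates.

The proofs track what a run remembers, as memorable values do for deterministic
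machines. A nondeterministic run can choose what to remember, so
we build words on which every safe choice overloads the registers somewhere.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Register automata \cite{KF94} extend finite automata to words whose letters
carry values from an infinite domain. The two standard domains are a set with
equality, which models names, and a linear order, which models keys or time
stamps. Over either domain, deterministic register automata are not closed
under reversal, and nondeterministic ones are not closed under complement.
Unambiguous automata lie in between. Their equivalence problem is decidable
over both domains, even if they can guess values that they have not yet read
\cite{BKM21}. They have recently been proposed as the right notion of
regularity for infinite alphabets \cite{BLSY26}.

Colcombet \cite{Col12,Col15} put forward two statements about automata with
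guessing that would make this class robust.
\begin{description}
\item[Complementation.] The complement of the language of an unambiguous
register automaton is recognized by an unambiguous register automaton.
\item[Separation.] If two nondeterministic register automata have disjoint
languages, then some unambiguous register automaton accepts every word of the
first and no word of the second.
\end{description}
Separation was first announced as a theorem and later became a conjecture
again; see \cite{Pio26}. Both statements can be asked of any data domain. We
settle them for ordered data. Our automata make essential use of the order, and
we make no claim about data that can only be compared for equality.

\paragraph*{Contributions}
We show that both statements fail over every infinite linear order, and that
they still fail when much weakened. Complementation fails even if the given
automaton does not guess, while the complement may guess and be arbitrarily
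ambiguous. Separation fails even if the given automata do not guess, while the
separator may be any Boolean combination of boundedly ambiguous automata with
guessing.

Our arguments resemble those for the memorable values of Benedikt, Ley and Puppis \cite{BLP10} and
their extension to transducers by Praveen \cite{Pra20}. The idea is that if
replacing a value on one side of a cut changes the result, then a deterministic
machine holds that value in a register at the cut. For a nondeterministic
machine, it is not enough to examine one value at a time. There may be many
reasons to accept a word, and a run needs to remember the values for only one
of them. So we study the whole set of comparisons that a run remembers, and
bound how many of them pass over a common cut. Recursively built words then
force this number to grow with the depth of the recursion. The main difficulty
is that the automata processing these words have no stack, and yet must be
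disjoint, or unambiguous, on all inputs, including ill-formed ones.

\paragraph*{Related Works}
The closest result is due to Klin, Lasota and Toru\'nczyk \cite{KLT21}: if a
language and its complement are recognized without guessing, then the language
is deterministic. Consequently, complementing an unambiguous automaton may
require guessing. We show that over ordered data, guessing is not enough.
Universality and containment for unambiguous register automata are studied in
\cite{MQ19,BC21,CMQ21}. The procedure of \cite{BKM21} avoids complementation by
passing to weighted register automata, where a language can be subtracted from
the constant $1$. By our first result, a weighted automaton over ordered data
with values in $\{0,1\}$ can define a language that no nondeterministic
register automaton recognizes. Over finite alphabets, complements and
separators always exist, but they can have superpolynomial size
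\cite{Ras18,GKY22}.

We borrow three ideas. That a chain meets an antichain at most once is an
instance of the clique versus independent set problem of Yannakakis
\cite{Yan91}. Our bound for separators uses the polynomial method \cite{NS94},
with degree replaced by overlap at a cut. Its witnesses are composed in the
manner of dual polynomials \cite{SZ09,She13}.

The main text gives the constructions and derives the theorem from a few
lemmas. The lemmas are proved in Appendices~\ref{app:remember},
\ref{app:construct} and \ref{app:local}. Appendix~\ref{app:variants} transfers
the theorem to other linear orders and to letters that carry a single value.

\section{Preliminaries}
\label{sec:prelim}
The data domain is the set $\Rat$ of rational numbers with its order. An
\emph{automorphism} is an increasing bijection of $\Rat$. If $J$ is an open
interval and $c,c' \in J$, then some automorphism maps $c'$ to $c$ and is the
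identity outside $J$.

Let $\Sigma$ be a finite set of \emph{kinds}. A \emph{letter} is an element of
$\Sigma \times \Rat^3$, and a \emph{data word} is a finite sequence of letters.
We display only the values that our automata look at. Thus $\sigma(b,c)$ is a
letter of kind $\sigma$ whose third value is ignored. A word of length $n$ has
the \emph{cuts} $0,\ldots,n$, where cut $t$ comes after the first $t$ letters.
A language $K$ \emph{separates} $K_1$ from $K_2$ if $K_1 \subseteq K$ and
$K \cap K_2 = \emptyset$.

\paragraph*{Register Automata}
\begin{definition}
A \emph{register automaton} has finitely many states and $k$ registers. A
\emph{configuration} consists of a state and a partial function from the
registers to $\Rat$. There are finitely many transitions
$(q,\sigma,\varphi,q')$, where $q,q'$ are states, $\sigma \in \Sigma$ and
$\varphi$ is a \emph{guard}. A guard is a Boolean combination of tests for
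whether a register is defined and of comparisons ($<$, $=$) among the old
register values, the new register values and the values of the letter. The
initial and the final configurations are specified by a guard on the registers
for each state.
\end{definition}

A run assigns a configuration to every cut. It starts with an initial one and
follows a transition on every letter. It is accepting if it ends in a final
configuration. We write $\lang(\aB)$ for the set of words on which the
automaton $\aB$ has an accepting run. Applying an automorphism to a step gives
a step, and applying it to a final configuration gives a final configuration.

An automaton is \emph{without guessing} if its registers are initially
undefined and every new register value is an old register value or a value of
the current letter. It is \emph{$r$-ambiguous} if every word has at most $r$
accepting runs. It is \emph{unambiguous} if this holds for $r=1$ and
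\emph{boundedly ambiguous} if it holds for some $r$.

\begin{example}
\label{ex:crossing}
Consider the words
\[
 \up(b_1,c_1)\cdots\up(b_m,c_m)\;\dn(b'_1,c'_1)\cdots\dn(b'_n,c'_n)
\]
in which the sequences $(b_i)$, $(c_i)$, $(b'_i)$ are strictly increasing,
$(c'_i)$ is strictly decreasing and some pair occurs in both lists. An
automaton can check monotonicity by keeping the previous pair. It also picks a
pair from the first list and looks for it in the second. Two different pairs
cannot occur in both lists, so this automaton is unambiguous.
\end{example}

Section~\ref{sec:remember} explains what a run remembers and states the main
result. We prove the part about complementation in Section~\ref{sec:construct}
and the part about separation in Section~\ref{sec:local}.

\section{What a Nondeterministic Run Remembers}
\label{sec:remember}
Take two lists as in Example~\ref{ex:crossing}, with $m=n$, with $b'_i=b_i$ for
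all $i$ and with $c_1<\cdots<c_m<c'_m<\cdots<c'_1$. They have no common pair,
so an automaton for the complement has an accepting run. Let $J$ be an open
interval that contains all the $c_i$ and $c'_i$, and assume that it contains no
other value of the word. Suppose no register holds a value from $J$ at the cut
between the lists. We can then move the values of $J$ on the right of the cut
until $c'_1$ becomes $c_1$. The run does not notice this, and accepts a word
that it should reject. So some register holds a value from $J$. That value need
not occur in the word, as it could be a guessed threshold between $c_m$ and
$c'_m$. For this reason we track intervals of values.

\begin{definition}[links]
\label{def:link}
A \emph{link} in a data word consists of an open interval of $\Rat$, called its
\emph{zone}, and a non-empty interval of cuts, called its \emph{span}. No
letter lying between two cuts of the span may carry a value from the zone. To
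\emph{edit} the link, we choose an automorphism that is the identity outside
the zone and apply it to all the letters on the right of the span. A run
\emph{remembers} the link if at every cut of the span, some register holds a
value from the zone.
\end{definition}

We always work with a finite family of links whose zones are pairwise disjoint.
An edit moves no value into or out of a zone, so all members of the family
remain links after it.

\begin{lemma}
\label{lem:forget}
Suppose $w'$ is obtained from $w$ by editing a link $e$ of the family. For any
register automaton, the accepting runs on $w$ that do not remember $e$ are in
bijection with the accepting runs on $w'$ that do not remember $e$.
Corresponding runs remember the same links of the family.
\end{lemma}

A run can remember many links, as long as it does so one after another. The
registers limit only the overlap.

\begin{definition}[load]
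The \emph{load} of a set $S$ of links is the largest number of links in $S$
whose spans have a cut in common. The empty set has load $0$.
\end{definition}

Since the zones are disjoint, a register serves at most one link at any cut.
This gives the following.

\begin{proposition}
\label{prop:load}
For any run of an automaton with $k$ registers, the set of links of the family
that the run remembers has load at most $k$.
\end{proposition}

To rule out a complement with $k$ registers, it is thus enough to find a
rejected word with the following property. Whichever set of links of load at
most $k$ is protected, editing the other links can turn it into an accepted
word. We now state our main result.

\begin{theorem}
\label{thm:main}
The following hold over ordered data.
\begin{enumerate}
\item There is an unambiguous register automaton $\aU$ without guessing such
that no register automaton recognizes the complement of $\lang(\aU)$.
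\item There are register automata $\aP$ and $\aN$ without guessing such that
$\lang(\aP)$ and $\lang(\aN)$ are disjoint, but no Boolean combination of
languages of boundedly ambiguous register automata separates them.
\end{enumerate}
\end{theorem}

\section{Constructing an Automaton That Cannot Be Complemented}
\label{sec:construct}
We first construct $\aP$ and $\aN$, and then combine them to get $\aU$. All
three read nested structures and need to skip over parts of them. The order on
data values tells them where a part ends.

The letters $\mL(\ell,u)$, $\mM(\ell,u',v)$, $\mR(\ell,v')$, $\opn(\ell)$ and
$\cls(\ell)$ are called \emph{markers}, and $\ell$ is their \emph{level}. The
other letters are $\lp$, $\lneg$, $\up(b,c)$, $\dn(b,c)$ and $\tg(b)$.

\begin{definition}[partners]
Consider an occurrence of a marker of kind $\mL$ (resp.\ $\mM$, $\opn$) with
level $\ell$. Take the first later marker whose level is at least $\ell$. If it
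exists, has level exactly $\ell$ and is of kind $\mM$ (resp.\ $\mR$, $\cls$),
it is the \emph{partner} of the occurrence. Otherwise there is no partner.
\end{definition}

To \emph{jump} from a marker means to read on up to and including its partner.
A run that attempts a jump when there is no partner is not accepting. The jump
from $\mL(\ell,u)$ to $\mM(\ell,u',v)$ is \emph{positive} if $u=u'$ and
\emph{negative} otherwise. The jump from $\mM(\ell,u',v)$ to $\mR(\ell,v')$ is
positive if $v=v'$ and negative otherwise. Two registers are enough to perform
a jump and find its sign. Partners nest properly even in ill-formed words.

\begin{lemma}
\label{lem:nest}
Suppose that in some data word, the marker at position $i$ has its partner at
position $j$, and the marker at position $i'$ has its partner at position $j'$.
If $i<i'<j$, then $j'<j$.
\end{lemma}

\begin{construction}
\label{con:PN}
Apart from the states used during jumps, $\aP$ and $\aN$ have an initial state
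$E$ and a final state $A$. Their rules are in the table below, and they have no
other moves. On reading $\mL$ in state $E$, they choose one of two options.
\begin{center}
\begin{tabular}{ll|l|l}
state & letter & $\aP$ & $\aN$\\
\hline
$E$ & $\lp$ & go to $A$ & no move\\
$E$ & $\lneg$ & no move & go to $A$\\
$E$ & $\mL$, option $0$ & stay in $E$ & stay in $E$\\
$E$ & $\mL$, option $1$ & two positive jumps, go to $A$
    & one negative jump, go to $E$\\
$A$ & $\mM$ & go to $E$ & one negative jump, go to $A$\\
$A$ & $\mR$ & stay in $A$ & stay in $A$
\end{tabular}
\end{center}
The two jumps of $\aP$ go from $\mL$ to its partner $\mM$, and from that $\mM$
to its partner $\mR$.
\end{construction}

\begin{lemma}
\label{lem:disjoint}
No data word is accepted by both $\aP$ and $\aN$.
\end{lemma}

The intended inputs are \emph{expressions}. The letters $\lp$ and $\lneg$ are
expressions, called \emph{leaves}. If $X$ and $Y$ are expressions, so is
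\[
 \ex{X}{Y} \;=\; \mL(\ell,u)\;X\;\mM(\ell,u',v)\;Y\;\mR(\ell,v'),
\]
where $\ell$ exceeds all the levels in $X$ and $Y$. We call the comparison of
$u$ with $u'$ the \emph{left test} of this expression, and that of $v$ with
$v'$ its \emph{right test}. A test has the sign of the corresponding jump. The
next statement can be read off the table.

\begin{proposition}
\label{prop:rules}
The automaton $\aP$ accepts $\ex{X}{Y}$ if it accepts both $X$ and $Y$, or if
both tests are positive. The automaton $\aN$ accepts $\ex{X}{Y}$ if it accepts
$X$ and the right test is negative, or if the left test is negative and it
accepts $Y$.
\end{proposition}

We choose the data values so that every test has its own zone, which contains
the values compared by the test and no other value of the word. The test is
then a link, whose span consists of the cuts between its two markers. Editing
it can give it either sign and changes nothing else.

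For integers $a,b \ge 0$ that are not both $0$, define the expression $T(a,b)$
by
\[
 T(a,0)=\lp, \qquad T(0,b)=\lneg, \qquad
 T(a,b)=\ex{T(a-1,b)}{T(a,b-1)} \quad (a,b\ge 1).
\]
In the last case, the left test is negative and the right test is positive. To
keep $\aP$ from accepting, one has to protect the left test, and this adds one
to the load throughout the left subexpression. Likewise, protecting the right
test against $\aN$ adds one throughout the right subexpression. This leads to
the following lemma.

\begin{lemma}
\label{lem:pascal}
Let $S$ be a set of tests of $T(a,b)$. If its load is less than $a$ (resp.\
$b$), then the tests outside $S$ can be edited so that $\aP$ (resp.\ $\aN$)
accepts.
\end{lemma}

So for large $d$, it is hard to certify that $\aP$ rejects $T(d,d)$, and
equally hard for $\aN$. But both automata are ambiguous, because of their
options. It is tempting to write the options into the input. This does not
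work: only one candidate run would be left, and a complement automaton could
follow it until it fails. We must fix the options in a way that is expensive
to find out.

We use a different method for each automaton. In front of every $\mL$, we place
a \emph{box}, which begins with $\opn$ and ends with $\cls$. The automaton
$\aP$ gets its option by evaluating the box recursively. It holds no data value
at that moment, so the recursion needs no stack. The automaton $\aN$ picks a
pair $(b,c)$ as in Example~\ref{ex:crossing}, and gets its option by checking
whether the box contains $\tg(b)$. The pair is verified only at the end. To
rule out the runs of $\aN$, a complement automaton will have to remember a link
that passes over all these boxes. That leaves it one register less for ruling
out the runs of $\aP$ inside them.

\begin{construction}
\label{con:U}
The automaton $\aU$ has the \emph{main states} $E$, $A$, $B_0$, $B_1$. The
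initial state is $E$ and the final states are $B_0$ and $B_1$. Letters of kind
$\tg$ are ignored everywhere, except in the lookups described below. The rules
in the main states are as follows.
\begin{itemize}
\item In $E$, stay in $E$ on $\up$ and go to $A$ on $\lp$.
\item In $A$, go to $E$ on $\mM$ and stay in $A$ on $\mR$.
\item In $B_\gamma$, stay in $B_\gamma$ on $\dn$ and on $\cls$. On $\mL$,
perform option $\gamma$ of $\aP$: go to $E$ if $\gamma=0$, and make two
positive jumps and go to $A$ if $\gamma=1$.
\item In $E$ or $A$, on $\opn$, either \emph{descend}, which means go to $E$,
or begin a \emph{shortcut}.
\end{itemize}
A shortcut consists of three steps.
\begin{enumerate}
\item Read the maximal list of $\up$ letters that follows. Check that both
coordinates increase strictly, and pick one pair $(b,c)$ from the list.
\item Simulate $\aN$, using copies $E'$ and $A'$ of its states and starting in
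$E'$, with two changes. Both use a \emph{lookup}: read a marker $\opn$ and jump
from it, getting the bit $1$ if $\tg(b)$ is seen on the way and the bit $0$
otherwise.
\begin{itemize}
\item In $E'$, the letter $\mL$ cannot be read directly. Instead, perform a
lookup, read $\mL$ immediately after it, and take the option of $\aN$ given by
the bit.
\item In $A'$, on $\opn$, perform a lookup, call the bit $\gamma$ and go to
step 3.
\end{itemize}
\item Read the maximal list of $\dn$ letters that follows. Check that the first
coordinate increases strictly, that the second decreases strictly and that
$(b,c)$ occurs. The next letter must be the partner of the marker at which the
shortcut began. Read it and go to $B_\gamma$.
\end{enumerate}
\end{construction}

Five registers are enough: one for the level of the shortcut, two for $(b,c)$,
and two for either a jump or the previous pair in a list. Registers that are
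not in use are undefined. No value is guessed. The only choices are whether to
descend or to begin a shortcut, and which pair to pick. Two different pairs are
incompatible as in Example~\ref{ex:crossing}. Descending is incompatible with a
shortcut for the same reason that $\aP$ is incompatible with $\aN$.

\begin{lemma}
\label{lem:unambiguous}
The automaton $\aU$ is unambiguous.
\end{lemma}

Next we define the words that are hard to reject.

\begin{construction}
\label{con:W}
The box $W_0$ is $\opn\;\cls$. For $d \ge 1$, the box $W_d$ is
\[
 \opn\;\;\up(b_1,c_1)\cdots\up(b_m,c_m)\;\;\widehat{T}\;\;W_{d-1}\;\;
 \dn(b_1,c'_1)\cdots\dn(b_m,c'_m)\;\;\cls ,
\]
where $\widehat{T}$ is $T(d,d)$ with a copy of $W_{d-1}$ inserted in front of
every $\mL$. These copies and the displayed copy of $W_{d-1}$ are the
\emph{children} of the box. Let $\theta_1,\ldots,\theta_m$ be all the functions
from the children to $\{0,1\}$; this defines $m$. For every child $Z$ and every
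$i$ with $\theta_i(Z)=1$, we insert $\tg(b_i)$ just before the last letter of
$Z$.

The values satisfy $b_1<\cdots<b_m$ and $c_1<\cdots<c_m<c'_m<\cdots<c'_1$.
Different occurrences of boxes use disjoint sets of values $b_i$. The two
markers of a box share a level that exceeds all the levels between them. The
three markers of a subexpression share a level that exceeds the levels of all
the other markers between them. Hence all partners are the intended ones.

Every occurrence of a box $W_d$ with $d\ge1$ has a \emph{box link}. Its zone
contains the values $c_i$ and $c'_i$, and its span consists of the cuts between
$\up(b_m,c_m)$ and $\dn(b_1,c'_1)$. The family of links of $W_d$ consists of
all the tests and box links, at every depth. We choose the values so that the
zones are pairwise disjoint and each contains only the values named for it.
\end{construction}

\begin{lemma}
\label{lem:rejected}
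The automaton $\aU$ rejects $W_d$ for every $d$.
\end{lemma}

We say that a box \emph{yields} the bit $\gamma$ if $\aU$ can read it starting
in $E$ and ending in $B_\gamma$. It can then do so starting in $A$ as well,
since the two states have the same rule for $\opn$.

\begin{lemma}
\label{lem:hard}
Let $S$ be a set of links of $W_d$ with load less than $d$, and let
$\gamma \in \{0,1\}$. The links outside $S$ can be edited so that the resulting
box yields $\gamma$.
\end{lemma}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
The automaton $\aU$ is without guessing, and it is unambiguous by
Lemma~\ref{lem:unambiguous}. Suppose an automaton $\aB$ with $k$ registers
recognizes the complement of $\lang(\aU)$. By Lemma~\ref{lem:rejected}, $\aB$
has an accepting run on $W_{k+1}$. Let $S$ be the set of links remembered by
this run. It has load at most $k$ by Proposition~\ref{prop:load}. By
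Lemma~\ref{lem:hard}, some sequence of edits of links outside $S$ turns
$W_{k+1}$ into a word $w$ that $\aU$ accepts. By Lemma~\ref{lem:forget}, after
each of these edits $\aB$ still has an accepting run that remembers exactly the
links in $S$. So $\aB$ accepts $w$ too, which is a contradiction.
\end{proof}

\section{Properties of Boundedly Ambiguous Automata}
\label{sec:local}
We now prove the second part of Theorem~\ref{thm:main}. The argument above
gives limited help here. Together with Lemma~\ref{lem:pascal}, it shows that a
separator and its complement cannot both be recognized by register automata.
But we have just seen that an unambiguous automaton need not have a complement.
So we count runs instead.

Let $F_d$ be the shape of a complete expression of depth $d$: $F_0$ is a leaf
and $F_d=\ex{F_{d-1}}{F_{d-1}}$. Fix the levels and the zones, and fix two
values in every zone. An \emph{assignment} $z$ gives a bit to every leaf and
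every test, and determines an expression $w(z)$. A leaf is $\lp$ if its bit is
$1$ and $\lneg$ otherwise. A test compares the first fixed value of its zone
with itself if its bit is $1$, and with the second fixed value otherwise. Thus
changing the bit of a test is an edit.

\begin{definition}
A \emph{monomial} is a product of bits of leaves and tests. Its load is the
load of the set of tests occurring in it. A function from assignments to $\Rat$
is \emph{$k$-local} if it is a linear combination of monomials of load at most
$k$.
\end{definition}

By Lemma~\ref{lem:forget}, the number of accepting runs that remember a given
set of tests does not depend on the other tests. This gives the following.

\begin{lemma}
\label{lem:local}
Let $K$ be a Boolean combination of languages of boundedly ambiguous register
automata. There is a number $k$ such that for every $d$, the characteristic
function of $\{z \mid w(z) \in K\}$ on the assignments of $F_d$ is $k$-local.
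\end{lemma}

Next we show that local functions cannot distinguish $\aP$ from $\aN$. A
\emph{signed average} over a set of assignments is a map
$g \mapsto \sum_i \lambda_i\, g(z_i)$ on functions $g$, where the $z_i$ belong
to the set and the $\lambda_i$ are integers that add up to $1$.

\begin{lemma}
\label{lem:averages}
For every $d$, there are signed averages $\mu^1_d$ over
$\{z \mid w(z) \in \lang(\aP)\}$ and $\mu^0_d$ over
$\{z \mid w(z) \in \lang(\aN)\}$ that agree on all the monomials of $F_d$ with
load less than $d$.
\end{lemma}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
The automata $\aP$ and $\aN$ are without guessing, and their languages are
disjoint by Lemma~\ref{lem:disjoint}. Suppose that a Boolean combination $K$ as
in the theorem separates $\lang(\aP)$ from $\lang(\aN)$. The other direction
reduces to this one by complementing $K$. Take $k$ from Lemma~\ref{lem:local},
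let $d=k+1$ and let $g$ be the characteristic function in that lemma. Since $g$
is $k$-local, Lemma~\ref{lem:averages} and linearity give
$\mu^1_d(g)=\mu^0_d(g)$. But $g$ is $1$ on the assignments accepted by $\aP$
and $0$ on those accepted by $\aN$. Hence $\mu^1_d(g)=1$ and $\mu^0_d(g)=0$,
which is a contradiction.
\end{proof}

\section{Future Work}
The languages of $\aP$ and $\aN$ are not complements of each other. We do not
know whether a language over ordered data must be unambiguous when both it and
its complement are recognized by register automata with guessing. We have also
not tried to minimize the number of registers, and complementation may still be
possible for automata with a single register. Finally, one can ask whether it
is decidable if a given unambiguous automaton over ordered data has a
complement.

\appendix

\section{Proofs of Results in Section~\ref{sec:remember}}
\label{app:remember}
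\begin{proof}[Proof of Lemma~\ref{lem:forget}]
Let $J$ be the zone of $e$ and let $\pi$ be the automorphism used in the edit.
Take an accepting run on $w$ that does not remember $e$. Let $t$ be the first
cut in the span of $e$ at which no register holds a value from $J$. Then $\pi$
fixes the configuration at $t$. It also fixes every letter between two cuts of
the span, so $w'$ is the result of applying $\pi$ to all the letters after $t$.
Applying $\pi$ to all the configurations after $t$ therefore gives an accepting
run on $w'$.

The automorphism $\pi$ maps every zone of the family onto itself. So at each
cut, the two runs hold values from the same zones. In particular, they remember
the same links and determine the same cut $t$. The same construction with
$\pi^{-1}$ is thus the inverse map.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:construct}}
\label{app:construct}
\subsection{Two Disjoint Automata}
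\begin{proof}[Proof of Lemma~\ref{lem:nest}]
Let $\ell$ be the level at $i$ and $j$, and let $\ell'$ be the level at $i'$
and $j'$. All markers strictly between $i$ and $j$ have levels below $\ell$, so
$\ell'<\ell$. Hence $j' \ne j$. Since $j'$ is the first position after $i'$
with a marker of level at least $\ell'$, we also have $j' \le j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disjoint}]
Suppose $\aP$ and $\aN$ have accepting runs on the same word. Consider the last
cut at which both are in state $E$; cut $0$ is one such cut. Since $E$ is not
final, there is a next letter. Both runs can read it, so it is of kind $\mL$.
There are four cases.

Case 1: both take option $0$. Then both are in $E$ at the next cut, which
contradicts the choice of the cut.

Case 2: both take option $1$. Then the jump from this $\mL$ is both positive
and negative, which is impossible.

Case 3: $\aP$ takes option $0$ and $\aN$ takes option $1$. Then $\aN$ jumps to
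the partner $\mM$ and is in $E$ after it. By Lemma~\ref{lem:nest}, every jump
that $\aP$ begins between the two markers ends before this $\mM$. So $\aP$ is
not in a jump when it arrives at $\mM$. It must read $\mM$ in state $A$ and go
to $E$. This again contradicts the choice of the cut.

Case 4: $\aP$ takes option $1$ and $\aN$ takes option $0$. Then $\aP$ jumps to
the partner $\mM$ and makes a positive jump from there. By
Lemma~\ref{lem:nest}, $\aN$ is not in a jump when it arrives at $\mM$. It must
read $\mM$ in state $A$ and make a negative jump from it, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pascal}]
We use induction on $a+b$ and Proposition~\ref{prop:rules}. The span of the
left (resp.\ right) test contains the spans of all the tests in the left
(resp.\ right) subexpression. So if $S$ contains this test, then the part of
$S$ inside that subexpression has strictly smaller load than $S$.

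Suppose the load of $S$ is less than $a$, so that $a \ge 1$. If $b=0$, the
expression is $\lp$, which $\aP$ accepts. Let $b\ge1$. If the left test is not
in $S$, we make it positive. Both tests are then positive and $\aP$ accepts. If
the left test is in $S$, then $S$ has load less than $a-1$ inside $T(a-1,b)$
and less than $a$ inside $T(a,b-1)$. By induction, both subexpressions can be
edited so that $\aP$ accepts them, and then $\aP$ accepts the whole expression.

Suppose the load of $S$ is less than $b$, so that $b \ge 1$. If $a=0$, the
expression is $\lneg$, which $\aN$ accepts. Let $a \ge 1$. If the right test is
not in $S$, we make it negative, and by induction we edit $T(a-1,b)$ so that
$\aN$ accepts it. If the right test is in $S$, then $S$ has load less than
$b-1$ inside $T(a,b-1)$. By induction we edit this subexpression so that $\aN$
accepts it, and we leave the left test negative. In both cases $\aN$ accepts
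the whole expression.
\end{proof}

\subsection{Unambiguity}
\begin{proof}[Proof of Lemma~\ref{lem:unambiguous}]
When speaking of consecutive letters in this proof, we disregard tags. In an
accepting run, every jump, lookup and shortcut ends at the partner of the
marker where it begins. So Lemma~\ref{lem:nest} applies to all three. Suppose
$\rho$ and $\rho'$ are different accepting runs on the same word, and consider
the first choice on which they differ.

Suppose they begin a shortcut at the same marker but pick different pairs. Both
shortcuts end at the partner of this marker. In each run, the list of step 3 is
immediately preceded by a marker and immediately followed by this partner. So
the two runs read the same list of $\dn$ letters, and both pairs occur in it.
According to the list of step 1, the pair with the larger first coordinate has
the larger second coordinate. According to the list of step 3, it has the
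smaller one. This is a contradiction.

Otherwise one run, say $\rho$, descends at a marker where $\rho'$ begins a
shortcut. Call a cut \emph{common} if at this cut $\rho$ is in the main state
$E$ and $\rho'$ is in the state $E'$ of this particular shortcut. The cut after
the list of $\up$ letters is common. Consider the last common cut. The run
$\rho'$ can continue only with $\lneg$ or $\opn$, and $\rho$ cannot continue
with $\lneg$. So the next letter is $\opn$, and $\rho'$ performs a lookup that
ends at its partner $\cls$.

We claim that $\rho$ is in $B_0$ or $B_1$ after this $\cls$. If $\rho$ begins a
shortcut at the marker $\opn$, then that shortcut ends at the same partner and
the claim holds. If $\rho$ descends, then by Lemma~\ref{lem:nest}, every jump
or shortcut that it begins between the two markers ends before $\cls$. So
$\rho$ reads $\cls$ in a main state. Only $B_0$ and $B_1$ allow this, and the
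state does not change. This proves the claim.

Since $\rho'$ is accepting, the next letter is of kind $\mL$. On it, $\rho$
takes an option of $\aP$ and $\rho'$ takes an option of $\aN$.

Case 1: both take option $0$. Then the next cut is common, a contradiction.

Case 2: both take option $1$. Then the jump from $\mL$ is both positive and
negative, which is impossible.

Case 3: $\rho$ takes option $0$ and $\rho'$ takes option $1$. Then $\rho'$ is
in $E'$ after the partner $\mM$. By Lemma~\ref{lem:nest}, $\rho$ reads this
$\mM$ in a main state. That state must be $A$, so $\rho$ goes to $E$. We get a
later common cut, a contradiction.

Case 4: $\rho$ takes option $1$ and $\rho'$ takes option $0$. Then $\rho$ makes
a positive jump from the partner $\mM$. The marker $\mL$ lies inside the
shortcut of $\rho'$, so by Lemma~\ref{lem:nest}, this $\mM$ lies inside it too.
By the same lemma, every jump or lookup that $\rho'$ begins between $\mL$ and
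$\mM$ ends before $\mM$. Outside jumps and lookups, a shortcut can read $\mM$
only in state $A'$. So $\rho'$ makes a negative jump from this $\mM$, which is
impossible.
\end{proof}

\subsection{Words That Are Hard to Reject}
A child of a box carries extra tags just before its last letter. A run that
begins reading the child in a main state ignores these tags, because they lie
outside all the boxes nested in the child. So they do not affect the two
inductions below.

\begin{proof}[Proof of Lemma~\ref{lem:rejected}]
We show by induction on $d$ that no accepting run is in state $E$ just before
an unedited occurrence of $W_d$. A shortcut begun at its first letter would
have to end at its last letter. For $d=0$ there is no pair to pick, and for
$d \ge 1$ the two lists of the box have no common pair. So the run has to
descend. If $d=0$, it then meets $\cls$ in state $E$ and has no move. If
$d \ge 1$, it reads the $\up$ letters and is in state $E$ at the beginning of
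$\widehat{T}$. Since $T(d,d)$ begins with $\mL$, the word $\widehat{T}$ begins
with a copy of $W_{d-1}$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
We use induction on $d$. No set has load less than $0$, so let $d \ge 1$. Let
$e$ be the box link of the outermost box. Let $S_0$ consist of those tests in
$S$ that belong to the outermost copy of $T(d,d)$, that is, those not inside a
child. Inserting the children does not change how the spans of these tests are
nested. So $S_0$ has load less than $d$ in $T(d,d)$.

Case 1: $e \in S$. By Lemma~\ref{lem:pascal}, we can edit tests of $T(d,d)$
outside $S_0$ so that $\aP$ has an accepting run on it. Define a function
$\theta$ on the children as follows. If this run takes an option at a marker
$\mL$, the child in front of that marker is mapped to the option. The last
child is mapped to $\gamma$, and all the other children are mapped to $0$.

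The span of $e$ contains the span of every link inside a child. Hence $S$ has
load less than $d-1$ inside each child $Z$. By induction, we can edit links of
$Z$ outside $S$ so that $Z$ yields $\theta(Z)$. These edits do not interfere
with one another, since the zones are disjoint.

Now $\aU$ can read the edited box as follows. It descends, reads the $\up$
letters and follows the run of $\aP$ through $\widehat{T}$. Whenever that run
is in $E$ and is about to take an option, $\aU$ first reads the child $Z$ at
that place and reaches $B_{\theta(Z)}$. It then takes the same option. The
jumps have the same partners and signs as in the edited $T(d,d)$. So $\aU$ is
in $A$ after $\widehat{T}$. It reads the last child, reaches $B_\gamma$ and
stays there until the end of the box.

Case 2: $e \notin S$. By Lemma~\ref{lem:pascal}, we can edit tests of $T(d,d)$
outside $S_0$ so that $\aN$ has an accepting run on it. Define $\theta$ from
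this run and $\gamma$ as in Case 1, and let $i$ be such that $\theta=\theta_i$.
Edit $e$ with an automorphism that maps $c'_i$ to $c_i$. Only the second
coordinates of the outermost list of $\dn$ letters change. They still decrease
strictly, and the list now contains $(b_i,c_i)$.

Let $\aU$ begin a shortcut at the first letter and pick $(b_i,c_i)$. A child
$Z$ contains $\tg(b_i)$ exactly when $\theta_i(Z)=1$, so a lookup over $Z$
gives $\theta(Z)$. Hence step 2 follows the run of $\aN$ through $\widehat{T}$,
arrives in $A'$ and gets $\gamma$ from the last child. The checks of step 3
succeed, and the shortcut ends in $B_\gamma$ at the last letter of the box.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:local}}
\label{app:local}
\begin{proof}[Proof of Lemma~\ref{lem:local}]
The load of a union is at most the sum of the loads. So the product of a
$k$-local and a $k'$-local function is $(k+k')$-local. If $g$ is $k$-local, so
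is $1-g$. It is therefore enough to treat the language of a single
$r$-ambiguous automaton, say with $k$ registers.

For a set $S$ of tests, let $h_S(z)$ be the number of accepting runs on $w(z)$
that remember exactly the tests in $S$. By Proposition~\ref{prop:load}, $h_S$
is zero unless $S$ has load at most $k$. By Lemma~\ref{lem:forget}, $h_S(z)$
does not change when we change the bit of a test outside $S$. So $h_S$ is a
function of the bits of the leaves and of the tests in $S$. Any function of
finitely many bits is a linear combination of products of these bits. Hence
each $h_S$ is $k$-local, and so is the number $h=\sum_S h_S$ of all accepting
runs. Since $h$ takes values in $\{0,\ldots,r\}$, the characteristic function
of the language is
\[
 1-\prod_{j=1}^{r}\Bigl(1-\frac{h}{j}\Bigr).
\]
This function is $rk$-local, and $rk$ does not depend on $d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:averages}]
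We use induction on $d$. Let $\mu^1_0$ be evaluation at $\lp$ and $\mu^0_0$ be
evaluation at $\lneg$. No monomial has load less than $0$, so there is nothing
more to check for $d=0$.

Let $d \ge 1$. For bits $x_1,y_1,x_2,y_2$, let $[x_1y_1,x_2y_2]$ be the
following signed average. It sets the outermost left test to $x_1$ and the
outermost right test to $x_2$. It applies $\mu^{y_1}_{d-1}$ to the left
subexpression and, independently, $\mu^{y_2}_{d-1}$ to the right one, so that
the coefficients are multiplied. Define
\begin{align*}
 \mu^1_d &= [11,10]+[11,01]-[11,11],\\
 \mu^0_d &= [10,00]+[01,00]-[00,00].
\end{align*}
In both lines, the coefficients add up to $1$. Each term of the first line has
$x_1=x_2=1$ or $y_1=y_2=1$. By Proposition~\ref{prop:rules}, $\aP$ accepts all
the assignments that it uses. Each term of the second line has $y_1=x_2=0$ or
$x_1=y_2=0$, so $\aN$ accepts all the assignments that it uses.

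Take a monomial $g$ of load less than $d$. Write it as
$x_1^{\varepsilon_1} g_1\, x_2^{\varepsilon_2} g_2$, where $g_1$ and $g_2$ are
monomials of the two subexpressions, $\varepsilon_1,\varepsilon_2 \in \{0,1\}$
and $x^0$ stands for $1$. For $j \in \{1,2\}$, put
$\varphi_j(x,y)=x^{\varepsilon_j}\,\mu^y_{d-1}(g_j)$. Then
\[
 [x_1y_1,x_2y_2](g)=\varphi_1(x_1,y_1)\,\varphi_2(x_2,y_2).
\]
If $\varepsilon_j=0$, then $\varphi_j$ does not depend on $x$. If
$\varepsilon_j=1$, then $g_j$ has load less than $d-1$, so by induction
$\varphi_j$ does not depend on $y$. In both cases,
\[
 \varphi_j(1,1)+\varphi_j(0,0)=\varphi_j(1,0)+\varphi_j(0,1).
\]
Using this for $j=2$ and for $j=1$, we get
\begin{align*}
 \mu^1_d(g) &= \varphi_1(1,1)\,
   \bigl(\varphi_2(1,0)+\varphi_2(0,1)-\varphi_2(1,1)\bigr)
   = \varphi_1(1,1)\,\varphi_2(0,0),\\
 \mu^0_d(g) &= \bigl(\varphi_1(1,0)+\varphi_1(0,1)-\varphi_1(0,0)\bigr)\,
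   \varphi_2(0,0)
   = \varphi_1(1,1)\,\varphi_2(0,0).
\end{align*}
So the two averages agree on $g$.
\end{proof}

\section{Other Alphabets and Other Linear Orders}
\label{app:variants}
\begin{proposition}
Theorem~\ref{thm:main} remains true if every letter carries a single data
value, and if $\Rat$ is replaced by any infinite linear order $D$.
\end{proposition}
\begin{proof}
Write a letter with three values as three consecutive letters with one value
each, whose kinds record the original kind and a position in $\{1,2,3\}$. With
two more registers, $\aP$, $\aN$ and $\aU$ can check this format and collect
each triple deterministically. This preserves disjointness and unambiguity, and
needs no guessing. Every link remains a link, with its span extended to the new
cuts between its two ends. Loads do not change, so both lower bound proofs
apply as they stand.

Now let $D$ be an infinite linear order. An automaton can be run over $D$ or
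over $\Rat$, and its guards depend only on the relative order of the values.
Every finite linear order embeds in both $D$ and $\Rat$. So a word, together
with finitely many runs on it, can be copied from either domain to the other.
Hence bounds on ambiguity and disjointness of languages hold over $D$ exactly
when they hold over $\Rat$. Moreover, if an automaton accepts over $D$ a copy
of a word $w$ over $\Rat$, then it accepts $w$. This is because an increasing
map between finite subsets of $\Rat$ extends to an automorphism.

Suppose $\aB$ has $k$ registers and complements $\aU$ over $D$. The automaton
$\aU$ rejects any copy of $W_{k+1}$ over $D$, so $\aB$ accepts that copy. Over
$\Rat$, it follows that $\aB$ accepts $W_{k+1}$ and that its language is
disjoint from $\lang(\aU)$. The proof of the first part derives a contradiction
from just these two facts.

For the second part, consider a boundedly ambiguous automaton. Its accepting
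runs over $\Rat$ use only values of the input word. Indeed, automorphisms that
fix the word could move any other value to infinitely many places, giving
infinitely many accepting runs. The runs of $\aP$ and $\aN$ also use only
values of the word. So each of these automata accepts a word over $\Rat$
exactly when it accepts a given copy of that word over $D$. A separator over
$D$ would therefore be a separator over $\Rat$.
\end{proof}

\end{document}
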